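\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\muz}{\mu^{-1}(0)}
\newcommand{\SPR}{/\!\!/\!\!/}
\newcommand{\GIT}{/\!\!/}
\newcommand{\Gb}{\overline{G}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
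\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symplectic reduction of orthogonal representations]{On the normality of the symplectic reduction of orthogonal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}

\begin{abstract}
Let $(G,V)$ be a representation of a connected reductive group. Under a numerical condition on a one-parameter subgroup $\lambda$, we show that the symplectic reduction of $(G^\lambda,V^\lambda)$ is a closed subscheme of that of $(G,V)$. For every orthogonal representation, this reduces the study of the principal component to the case where the generic stabilizer is a torus up to finite index. We then show that this component is normal, Cohen--Macaulay and described by a Chevalley-type restriction theorem, unless one explicit kind of rank one slice occurs. In particular, the reduced symplectic reduction of an orthogonal representation is normal whenever the null-fiber of the moment map is irreducible.
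\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over $\C$ with Lie algebra $\gg$, and let $V$ be a finite dimensional $G$-module. The space $Y:=V\oplus V^*$ carries the moment map
\[\mu:Y\rightarrow \gg^*,\qquad \mu(x,\xi)(X)=\xi(X\cdot x),\]
and the symplectic reduction is the scheme $Y\SPR G:=\muz\GIT G$.

For the adjoint representation, $\muz$ is the commuting scheme. Joseph \cite{Jos97} identified its reduced quotient with $(\tf\oplus\tf^*)/W$. The quotient is reduced by work of Li, Nadler and Yun \cite{LNY24}, and Sempliner and Yang \cite{SY26} have recently shown that the commuting scheme itself is normal. The reduced scheme $(Y\SPR G)_{\rm red}$ is also known to be normal for tori \cite{Bu17,HSS20}, quivers \cite{CB03}, symmetric pairs \cite{Tev00}, visible stable locally free polar representations \cite{BLLT} and $2$-large representations \cite{HSS20}. These proofs rely either on a special model of $V$ or on $\muz$ being a complete intersection. The latter fails when the generic stabilizer of the effective action is infinite. Our aim is to treat such representations with no assumption of polarity or visibility.

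The first result concerns an arbitrary representation. If a one-parameter subgroup $\lambda$ satisfies one inequality for each simple root, then every invariant function on the null-fiber of $(G^\lambda,V^\lambda)$ extends to an invariant function on $Y$ (Theorem~\ref{levi}). The proof applies the logarithmic Akizuki--Nakano theorem on a compactification of $G$.

We then turn to orthogonal representations, that is, to complexifications of real representations of compact groups. Here $\muz$ has a principal component $C$. A parity argument shows that an optimal $\lambda$ lies in the identity component $H$ of a generic stabilizer and is regular there. Hence, for \emph{every} orthogonal representation, $C\GIT G$ does not change when $(G,V)$ is replaced by $(G^\lambda,V^\lambda)$, for which $H$ becomes a torus (Theorem~\ref{optimal}). The same argument shows that $H$ is a torus if and only if the inequality $\rho_\gg\leqslant\rho_V$ of Benoist and Kobayashi holds (Corollary~\ref{BK}). They proved this by classification for isotropy representations of reductive homogeneous spaces \cite{BK21}. To our knowledge the general orthogonal case is new.

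The main result is Theorem~\ref{main}. Let $S$ be a maximal torus of $H$, and assume that $V$ has no slice of rank one of the form $E\oplus E^*$ with $\dim E$ even. Then restriction gives an isomorphism
\[C\GIT G\;\cong\;(\muz\cap Y^S)\GIT N_G(S),\]
and this variety is normal and Cohen--Macaulay. For the adjoint representation this is Joseph's theorem. In general it is a symplectic analogue of the Luna--Richardson theorem, in the spirit of a question of Lerman, Montgomery and Sjamaar \cite{LMS93}. The hypothesis holds whenever $\muz$ is irreducible (Corollary~\ref{irred}).

Two questions are not settled here. We do not know whether $C\GIT G$ remains normal in the presence of the excluded slices. We also do not prove the conjecture of \cite{BLLT}, recalled in \cite{Bu17}, for all visible polar representations. Theorem~\ref{levi} is valid for them, but the parity argument needs an invariant quadratic form.

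Several ideas come from elsewhere. Our inequalities are close to those of Van den Bergh \cite{VdB91,SVdB17}, and the choice of $\lambda$ imitates Kempf's optimal subgroups. Logarithmic forms on group compactifications were studied by Brion \cite{Bri09}. The correspondence used in Section~\ref{normality} is a version of the doubled Grothendieck--Springer resolution of \cite{Gi12}. The excluded slices are related to the three-sphere strata which receive a separate treatment in \cite{Sch80}.

\section{Generalities}\label{gener}

We fix a maximal torus $T$ and a Borel subgroup containing it. We write $2\rho$ for the sum of the positive roots, and $w_1,\dots,w_n$ for the weights of $V$, repeated according to multiplicity. For a cocharacter $\lambda$, the notation $V^{>0}$, $V^{\geqslant0}$, $\gg^{<0}$, \dots\ refers to the weights of $\lambda$.

If $M\subset G$ is a torus or a cocharacter, $G^M$ denotes its centralizer, which is connected. The scheme $\mu_M^{-1}(0):=\muz\cap Y^M$ is the null-fiber of $(G^M,V^M)$. So there is a natural morphism
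\[r_M:Y^M\SPR G^M\rightarrow Y\SPR G.\]

An element $x\in V$ is \emph{semisimple} if its orbit is closed. We then choose a $G_x$-stable complement $N_x$ of $\gg\cdot x$, and decompose it as $N_x=N_x^{G_x^0}\oplus V_x$.

\begin{definition}
The representation $(G_x^0,V_x)$ is the \emph{slice} at $x$. Its \emph{rank} is $\dim V_x\GIT G_x^0$.
\end{definition}

We use the following consequences of Luna's theorems \cite{Lu73,Lu75}.
\begin{itemize}
\item If $v\in V_x$ is semisimple and small enough, then $x+v$ is semisimple, and its slice is the slice of $(G_x^0,V_x)$ at $v$.
\item The semisimple elements whose slice has rank at least $2$ map to a subset of codimension at least $2$ in $V\GIT G$.
\item For a torus $M$, the map $V^M\GIT G^M\rightarrow V\GIT G$ is finite. An element $x\in V^M$ is semisimple for $G^M$ if and only if it is so for $G$. Its slice in $V^M$ is then $((G_x^0)^M,V_x^M)$, with the trivial summands removed.
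\end{itemize}

Let $\nu\in\gg$ be conjugate to an element of $\tf_\RR:=X_*(T)\otimes\RR$. Following \cite{BK21}, we let $\rho_V(\nu)$ be the sum of the positive eigenvalues of $\nu$ on $V$, and we set
\[\delta_{G,V}:=\rho_V-\rho_\gg .\]
As a $G_x^0$-module, $V$ is the sum of $\gg/\gg_x$, of $V_x$ and of a trivial module. Hence
\begin{equation}\label{deltaslice}
\delta_{G_x^0,V_x}(\nu)=\delta_{G,V}(\nu)\qquad\text{for }\nu\in\gg_x .
\end{equation}

In the rest of this section, $V$ is \emph{orthogonal}: it has a non-degenerate invariant quadratic form. The adjoint representation is orthogonal, and so is a complement of an orthogonal submodule in an orthogonal module. It follows that the slices of $V$ and the representations $(G^M,V^M)$ are orthogonal. A non-zero orthogonal module has a non-constant invariant, and therefore a non-zero semisimple element.

\begin{lemma}\label{minslice}
Let $M$ be a torus in $G$ and let $x\in V^M$ be semisimple. If $V_x^M\neq0$, there is a semisimple $x'\in V^M$ with $G_{x'}^0\subsetneq G_x^0$. In particular, $V_x^M=0$ for some semisimple $x\in V^M$.
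\end{lemma}
\begin{proof}
Take $x'=x+v$ with $v\in V_x^M$ non-zero, semisimple and small. The group $G_x^0$ does not fix $v$.
\end{proof}

Let $V^\circ$ be the set of semisimple $x$ such that $V_x=0$. It is non-empty by the lemma, applied with $M=1$. By the slice theorem it is open, and the groups $G_x^0$, $x\in V^\circ$, are all conjugate. We write $H$ for one of them. Over $V^\circ$, the null-fiber is a vector bundle.

\begin{definition}
The \emph{principal component} $C=C(G,V)$ is the closure of $\muz\cap(V^\circ\times V^*)$, with its reduced structure.
\end{definition}

\begin{lemma}\label{dense}
If $M$ is a subtorus of $H$, then $C(G^M,V^M)$ is contained in $C$, and $G\cdot C(G^M,V^M)$ is dense in $C$.
\end{lemma}
\begin{proof}
The set $V^M\cap V^\circ$ is dense in $V^M$ and meets every orbit in $V^\circ$. For $x$ in this set, $M$ acts trivially on $V/\gg\cdot x$. So $(\gg\cdot x)^\perp$ lies in $(V^*)^M$, where it is the annihilator of $\gg^M\cdot x$.
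\end{proof}

A slice of rank one is the complexification of a transitive action of a connected compact group on a sphere. By the classification of such actions \cite[7.13]{Bes87}, the image of $G_x^0$ in $\SO(V_x)$ is one of
\begin{equation}\label{spheres}
\begin{gathered}
\SO_m,\quad G_2,\quad \Spin_7,\quad \Spin_9,\quad \Sp_{2m}\cdot\SL_2,\\
\SL_m,\quad \GL_m,\quad \Sp_{2m},\quad \Sp_{2m}\cdot\C^\times .
\end{gathered}
\end{equation}
The groups of the second line act on $E\oplus E^*$, where $E$ is their natural module.

\begin{definition}\label{defexc}
A slice is \emph{exceptional} if it has rank one and is of the form $E\oplus E^*$ with $\dim E$ even.
\end{definition}

\section{Restriction to a Levi subgroup}\label{restriction}

In this section $V$ is an arbitrary representation.

\begin{theorem}\label{levi}
Let $\lambda$ be a dominant cocharacter. Assume that there are numbers $c_1,\dots,c_n\in[0,1]$ satisfying the following conditions.
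\begin{enumerate}[label=(\roman*)]
\item $c_i=1$ if $\langle w_i,\lambda\rangle>0$, and $c_i=0$ if $\langle w_i,\lambda\rangle<0$.
\item The weight $\sigma:=\sum_i c_iw_i$ satisfies $\langle\sigma,\alpha^\vee\rangle\leqslant 2$ for every simple root $\alpha$, with strict inequality whenever $\langle\alpha,\lambda\rangle>0$.
\end{enumerate}
Then $r_\lambda:Y^\lambda\SPR G^\lambda\rightarrow Y\SPR G$ is a closed immersion of schemes.
\end{theorem}

The strict inequality is needed. For the adjoint representation and $\lambda$ regular, we have $\sigma=2\rho$, and $r_\lambda$ is the quotient map by $W$.

We may assume that $\lambda$ is non-zero and primitive. The sum of the weights of $V^{>0}$ vanishes on the coroots of $G^\lambda$. So, after multiplying by $1-\varepsilon$ the $c_i$ such that $\langle w_i,\lambda\rangle=0$, all the inequalities in (ii) are strict. We may then take the $c_i$ rational. Let $P$ be the parabolic subgroup with Lie algebra $\gg^{\geqslant0}$.

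We use toroidal embeddings of $G$, see \cite[\S6.2]{BrK05}. Choose a fan subdividing the dominant chamber, having $\lambda$ as a ray, and such that no $w_i$ changes sign on a cone. After refinement, it defines a smooth projective $G\times G$-equivariant compactification $\Gb$. The boundary $D=\sum_k D_k$ has simple normal crossings. Its components correspond to the primitive generators $\nu_0=\lambda,\nu_1,\nu_2,\dots$ of the rays.

Let $Z$ be the toric variety of the fan, and let $U$, $U^-$ be the unipotent radicals of the Borel subgroup and of its opposite. The big cell $UTU^-$ extends to an open subset $U\times Z\times U^-$ of $\Gb$ which meets every orbit. On this subset, $D_k$ is given by the toric divisor of $\nu_k$. In particular, $D_0$ is the closure of the orbit of $\lambda(0):=\lim_{t\to0}\lambda(t)$. We put
\[b_k:=\langle2\rho,\nu_k\rangle-\sum_i\max(0,-\langle w_i,\nu_k\rangle).\]
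The pullback of a divisor from $\Gb$ will be denoted by the same letter.

\begin{lemma}\label{geometry}
\begin{enumerate}[label=(\roman*)]
\item If $\chi$ is a dominant character, the divisor $\sum_k\langle\chi,\nu_k\rangle D_k$ is base point free.
\item There is a morphism $D_0\rightarrow G/P$ sending $(g_1,g_2)\cdot\lambda(0)$ to $g_2P$.
\item The closure $\Gamma$ of $\{(g,gv,v)\}$ in $\Gb\times V\times V$ is a vector subbundle, and $\omega_\Gamma(D)\cong\OO(-\sum_k b_kD_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By equivariance, regularity statements can be checked along $Z$.

(i) Let $Q$ be the simple module of lowest weight $-\chi$. The map $t\mapsto\chi(t)\,t_{|Q}$ extends to a nowhere vanishing map $Z\rightarrow\End Q$. So the matrix coefficients of $Q$ generate the line bundle in question, and they define a morphism $\Gb\rightarrow\PP(\End Q)$.

(ii) Take $\chi$ vanishing exactly on the simple coroots of $G^\lambda$. The above morphism sends $\lambda(0)$ to the projection onto the lowest weight line, whose kernel is a hyperplane with stabilizer $P$. Thus $D_0$ is mapped to endomorphisms of rank one, and we take their kernels.

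(iii) Let $(e_i)$ be a basis of weight vectors. On the affine chart of $Z$ attached to a cone, a frame of $\Gamma$ consists of the vectors $(w_i(t)e_i,e_i)$ for $w_i\geqslant0$ on the cone, and $(e_i,w_i(t)^{-1}e_i)$ for the other $w_i$. This gives the first assertion. It also shows that the determinant of the second projection $\Gamma\rightarrow V$ vanishes to order $\sum_i\max(0,-\langle w_i,\nu_k\rangle)$ along $D_k$.

On the big cell, the invariant volume form of $G$ is $dg=t^{-2\rho}\,du\,d^\times t\,du^-$. As a section of $\omega_{\Gb}(D)$, it has order $-\langle2\rho,\nu_k\rangle$ along $D_k$. So the section $dg\wedge dv$ of $\omega_\Gamma(D)$ has order $-b_k$.
\end{proof}

On $\Gamma\times V^*\times V^*$, with coordinates $(g,v_1,v_2,\xi_1,\xi_2)$, we consider the linear form
\[\theta:=\langle\xi_1,dv_1\rangle-\langle\xi_2,dv_2\rangle\]
on the pullback of $T_\Gamma(-\log D)$. Its restriction to the vertical tangent bundle of $\Gamma\rightarrow\Gb$ is a regular section. The zero scheme of this section is the vector subbundle $F\subset\Gb\times Y\times Y$ which extends $\{(g,gz,z)\}$.

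On $F$, the form $\theta$ descends to a linear form $\bar\theta$ on $T_{\Gb}(-\log D)$. Let $\mathcal K$ be the Koszul complex of $\bar\theta$, placed in degrees $\leqslant0$. The natural map from the Koszul complex of $\theta$ to $\mathcal K$ is a quasi-isomorphism, as one sees by splitting $T_\Gamma(-\log D)$ locally. We have $\mathcal H^0(\mathcal K)=\OO_{\mathcal Z}$, where $\mathcal Z\subset F$ is the zero scheme of $\bar\theta$. This scheme is $G\times G$-stable, and its fiber over $1\in G$ is the scheme $\muz$.

\begin{lemma}\label{vanishing}
Let $m_k$ be integers and let $a_k\in[0,1]$ be rational numbers such that $\sum_k(m_k+a_k)D_k$ is ample on $\Gb$. Then
\[\textstyle \HH^j\big(F,\mathcal K\otimes\OO(\sum_k(m_k-b_k)D_k)\big)=0\qquad\text{for }j>0.\]
\end{lemma}
\begin{proof}
We use the logarithmic Akizuki--Nakano theorem \cite{AMPW} (see also \cite[\S6]{EV92}), in its Serre dual form. Let $X$ be smooth and projective, let $D=\sum D_k$ have simple normal crossings, and let $A$ be an integral divisor such that $A+\sum a_kD_k$ is ample for some rational $a_k\in(0,1]$. Then $H^q(X,\Omega^p_X(\log D)(A))=0$ for $p+q>\dim X$. Since ampleness is an open condition, the value $a_k=0$ is allowed as well.

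Take for $X$ the closure of $\Gamma$ in $\Gb\times\PP(V\oplus V\oplus\C)$, which is a projective bundle over $\Gb$. Take $A=\sum m_kD_k+sX_\infty$, where $X_\infty$ is the divisor at infinity and $s\geqslant1$. Passing to the direct limit over $s$, we get
\[\textstyle H^q\big(\Gamma,\Omega^p_\Gamma(\log D)(\sum_k m_kD_k)\big)=0\qquad\text{for }p+q>\dim\Gamma .\]
Now tensor the Koszul complex of $\theta$ by $\omega_\Gamma(D+\sum m_kD_k)$. Its term of degree $-i$ becomes the pullback of $\Omega_\Gamma^{\dim\Gamma-i}(\log D)(\sum m_kD_k)$ to $\Gamma\times V^*\times V^*$, so it has no cohomology in degrees $q>i$. Hence the hypercohomology vanishes in positive degrees. We conclude with Lemma~\ref{geometry}~(iii).
\end{proof}

\begin{lemma}\label{ample}
There is an ample $\QQ$-divisor $\sum_k A_kD_k$ such that $A_k\geqslant b_k$ for all $k$ and $A_0=b_0$.
\end{lemma}
\begin{proof}
Let $\chi:=2\rho+\sum_i(1-c_i)w_i$. The sum $\sum_i w_i$ vanishes on the coroots, so $\langle\chi,\alpha^\vee\rangle=2-\langle\sigma,\alpha^\vee\rangle>0$ for every simple root $\alpha$. Moreover
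\[\langle\chi,\nu_k\rangle-b_k=\sum_i\max\big((1-c_i)\langle w_i,\nu_k\rangle,\,-c_i\langle w_i,\nu_k\rangle\big)\geqslant0,\]
with equality for $k=0$ by condition (i) of the theorem.

Since $\operatorname{Pic}G$ is finite, there is a very ample divisor of the form $\sum h_kD_k$. Its restriction to $Z$ is generated by characters, and one of them generates it at $\lambda(0)$. So there is a character $\ell$ such that $h_k\geqslant\langle\ell,\nu_k\rangle$ for all $k$, with equality for $k=0$. For a small rational $\varepsilon>0$, the weight $\chi-\varepsilon\ell$ is still dominant. We take $A_k:=\langle\chi-\varepsilon\ell,\nu_k\rangle+\varepsilon h_k$. By Lemma~\ref{geometry}~(i), the resulting divisor is the sum of a nef divisor and an ample one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levi}]
Let $\phi\in\C[Y^\lambda]^{G^\lambda}$. We have to show that $\phi$ agrees on $\mu_\lambda^{-1}(0)$ with an element of $\C[\muz]^G$.

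Let $F_0$ be the restriction of $F$ to $D_0$. The fiber of $F$ at $\lambda(0)$ is the sum of $Y^{<0}\times Y^{>0}$ and the diagonal of $Y^\lambda$. Its second projection is $Y^{\geqslant0}$. So Lemma~\ref{geometry}~(ii) gives a morphism $F_0\rightarrow G\times_PY^{\geqslant0}$. Let $\pr:Y^{\geqslant0}\rightarrow Y^\lambda$ be the projection. The function $\phi\circ\pr$ is $P$-invariant, so it defines a $G\times G$-invariant function $\tilde\phi$ on $F_0$.

Put $\mathcal N:=\OO(\sum_k(\lfloor A_k\rfloor-b_k)D_k)$. By Lemma~\ref{ample}, its coefficients are non-negative and that of $D_0$ is zero. Lemma~\ref{vanishing} applies with $m_0=A_0-1$ and $m_k=\lfloor A_k\rfloor$ for $k\neq0$. It gives $\HH^1(\mathcal K\otimes\mathcal N(-D_0))=0$. Therefore
\[\HH^0(F,\mathcal K\otimes\mathcal N)\longrightarrow\HH^0(F_0,(\mathcal K\otimes\mathcal N)_{|F_0})\]
is surjective. The function $\tilde\phi$ is a section of $\mathcal N_{|F_0}$, so it defines an element of the target. We lift this element and apply the map $\mathcal K\rightarrow\OO_{\mathcal Z}$.

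Let $\mathcal Z'$ be the part of $\mathcal Z$ lying over $\Gb\setminus\bigcup_{k\neq0}D_k$. We have obtained a regular function $\Phi$ on $\mathcal Z'$ which agrees with $\tilde\phi$ on the scheme $\mathcal Z'\cap F_0$. Applying the Reynolds operator, we may assume that $\Phi$ is $G\times G$-invariant. Its restriction $\Phi_1$ to the fiber over $1$ then belongs to $\C[\muz]^G$.

Finally, consider the morphism
\[s:\mathbb A^1\times\mu_\lambda^{-1}(0)\rightarrow F,\qquad s(t,z)=(\lambda(t),z,z).\]
It factors through $\mathcal Z'$ where $t\neq0$, by equivariance. Since $t$ is not a zero divisor, it does so everywhere. The function $s^*\Phi$ does not depend on $t$, because $\Phi$ is invariant. It equals $\Phi_1$ at $t=1$ and $\phi$ at $t=0$.
\end{proof}

\section{Symplectic reduction and generic stabilizers}\label{stabilizers}

We fix an invariant symmetric bilinear form on $\gg$ which is rational and positive definite on $X_*(T)\otimes\QQ$. We write $\nu\mapsto\nu^\flat$ for the resulting isomorphism $\tf_\RR\rightarrow\tf_\RR^*$. For a reductive subgroup, we use the restriction of this form.

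\begin{lemma}\label{minimizer}
The function $\delta_{G,V}(\nu)+\frac12|\nu|^2$ attains its minimum on $\tf_\RR$ at a unique dominant point $\lambda$. This point is rational, and
\begin{equation}\label{lambda}
\lambda^\flat=2\rho-\sigma,\qquad\sigma=\textstyle\sum_i c_iw_i,
\end{equation}
for some $c_i\in[0,1]$ satisfying conditions (i) and (ii) of Theorem~\ref{levi}.
\end{lemma}
\begin{proof}
The function $\rho_V(\nu)-\langle2\rho,\nu\rangle+\frac12|\nu|^2$ is strictly convex and piecewise quadratic with rational coefficients. So it has a unique minimizer $\lambda$, which is rational. It is at least equal to the $W$-invariant function of the statement, with equality exactly on the dominant chamber. Hence $\lambda$ is dominant and has the required property.

The subgradients of $\rho_V=\sum_i\max(0,w_i)$ at $\lambda$ are the sums $\sum c_iw_i$ with $c_i\in[0,1]$ satisfying (i). This gives \eqref{lambda}. Condition (ii) follows from $\langle\sigma,\alpha^\vee\rangle=2-\langle\lambda^\flat,\alpha^\vee\rangle$.
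\end{proof}

We say that $\lambda$ and its conjugates are \emph{optimal} for $(G,V)$. Whenever a cocharacter is needed, we replace $\lambda$ by a positive multiple. By \eqref{deltaslice}, if $\lambda$ is optimal and fixes a semisimple element $x$, then it is also optimal for the slice at $x$.

\begin{theorem}\label{optimal}
Let $V$ be orthogonal and let $\lambda$ be optimal.
\begin{enumerate}[label=(\roman*)]
\item After conjugation, $\lambda$ lies in a maximal torus $S$ of $H$. On this torus, $\lambda^\flat$ is the sum of a system of positive roots of $H$. In particular $H^\lambda=S$.
\item The morphism $r_\lambda$ induces an isomorphism $C(G^\lambda,V^\lambda)\GIT G^\lambda\cong C\GIT G$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{minslice}, there is a semisimple $x\in V^\lambda$ with $V_x^\lambda=0$. Choose a maximal torus of $G_x^0$ containing $\lambda$, and positive roots for which $\lambda$ is dominant. Let $2\rho'$ be their sum. Since $\lambda$ is optimal for the slice, \eqref{lambda} reads
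\[\lambda^\flat=2\rho'-\sigma',\]
where $\sigma'$ is the sum of the weights of $V_x^{>0}$. Let $\alpha$ be a simple root of $G_x^0$.

The line $\det V_x^{>0}$ is stable under the Borel subgroup, so $\langle\sigma',\alpha^\vee\rangle\geqslant0$. If $\langle\alpha,\lambda\rangle$ were zero, then $V_x^{>0}$ would be stable under the $\SL_2$ attached to $\alpha$. We would get $\langle\sigma',\alpha^\vee\rangle=0$, whereas the displayed equation gives $2$. Thus $\langle\alpha,\lambda\rangle>0$, and
\[0\leqslant\langle\sigma',\alpha^\vee\rangle<2.\]
Now $V_x=V_x^{>0}\oplus V_x^{<0}$ is a decomposition into isotropic subspaces. So $\frac12\sigma'$ is a weight of $\gg_x$ in the spin module of $\mathfrak{so}(V_x)$, and $\langle\sigma',\alpha^\vee\rangle$ is even. It must therefore be zero.

It follows that $\sigma'$ is orthogonal to all the roots of $G_x^0$, and $\langle\sigma',\lambda\rangle=-|\sigma'|^2\leqslant0$. But $\langle\sigma',\lambda\rangle$ is the sum of the positive eigenvalues of $\lambda$ on $V_x$. Hence $V_x^{>0}=0$, and so $V_x=0$. This shows that $x\in V^\circ$ and $\lambda^\flat=2\rho'$.

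(ii) By Theorem~\ref{levi} and Lemma~\ref{minimizer}, the map $\C[C]^G\rightarrow\C[C(G^\lambda,V^\lambda)]^{G^\lambda}$ is surjective. It is injective by (i) and Lemma~\ref{dense}.
\end{proof}

\begin{corollary}\label{BK}
An orthogonal representation satisfies $\rho_\gg\leqslant\rho_V$ if and only if $H$ is a torus.
\end{corollary}
\begin{proof}
Since $\delta_{G,V}$ is positively homogeneous, it is non-negative if and only if $\lambda=0$. By Theorem~\ref{optimal}~(i), this means that $H$ has no roots.
\end{proof}

\begin{lemma}\label{inherit}
If an orthogonal representation $(G,V)$ has no exceptional slice, neither has $(G^\lambda,V^\lambda)$, for $\lambda$ optimal.
\end{lemma}
\begin{proof}
The generic stabilizer of $(G^\lambda,V^\lambda)$ has identity component $S$, and the same then holds, up to conjugacy, for all its slices. By \eqref{spheres}, an exceptional slice would be $\C^2\oplus(\C^2)^*$, acted on by $\SL_2$ or $\GL_2$.

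Suppose that this occurs at $x$. We apply Theorem~\ref{optimal}~(ii) to $(G_x^0,V_x)$, and keep the functions of degree zero in $V_x^*$. This shows that $V_x$ and $V_x^\lambda$ have isomorphic graded algebras of invariants. Hence $V_x^\lambda$ has no trivial summand, $\dim V_x^\lambda=4$, and $V_x$ has rank one. We check that this cannot happen if $V_x$ is not exceptional. In each case, $\lambda$ is given by Theorem~\ref{optimal}~(i) in terms of the stabilizer $H'$ of a generic vector of $V_x$.
\begin{itemize}
\item For $\SO_{2k+1}$ and $G_2$, the dimension of $V_x^\lambda$ is odd.
\item For $\SO_{2k}$ and $\Spin_7$, the group $H'$ is $\SO_{2k-1}$ or $G_2$. The weight zero has multiplicity $2$ in $V_x$, and the other weights are roots of $H'$. So $\dim V_x^\lambda=2$.
\item For $\Spin_9$, we have $H'=\Spin_7$ and $V_x=\C\oplus\C^7\oplus\C^8$. As $\lambda$ is proportional to $(5,3,1)$, we get $\dim V_x^\lambda=2$.
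\item For $\SL_m$ and $\GL_m$ with $m$ odd, $\lambda$ acts on $E$ by a multiple of $(m-2,m-4,\dots,2-m;0)$. So $\dim V_x^\lambda=2$.
\item For $\Sp_{2m}\cdot\SL_2$, we have $H'=\Sp_{2m-2}\cdot\SL_2$ with the second factor embedded diagonally, and $V_x=(\C^{2m-2}\oplus\C^2)\otimes\C^2$. Let $a$ be the squared length of the coroot of a long root of $\Sp_{2m}$, and $b$ that of the coroot of the other factor. The eigenvalues of $\lambda$ are $\pm2i/a$ for $1\leqslant i<m$ on $\C^{2m-2}$, and $\pm2/(a+b)$ on $\C^2$. Again $\dim V_x^\lambda=2$.\qedhere
\end{itemize}
\end{proof}

\section{Symplectic reduction -- orthogonal case}\label{normality}

In this section $V$ is orthogonal. We first treat a locally free situation, then the case where $H$ is a torus, and finally the general case.

\begin{proposition}\label{positive}
Assume that $\delta_{G,V}(\nu)>0$ for all $\nu\neq0$. Then the scheme $Y\SPR G$ is normal and Cohen--Macaulay, and it equals $C\GIT G$.
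\end{proposition}
\begin{proof}
By \eqref{deltaslice}, $\delta_{G,V}\leqslant0$ on the cocharacters of $H$. So $H$ is trivial. In particular $Y$ has a closed orbit with finite stabilizer, and $R:=\C[Y]^G$ has dimension $2n-g$, where $g:=\dim G$.

We begin with the dimensions of the Luna strata of $Y\SPR G$. Let $z\in\muz$ have a closed orbit and stabilizer $M$, with Lie algebra $\mf$. Since $\gg\cdot z$ is isotropic, the $M$-module $Y\cong V\oplus V$ contains two copies of $\gg/\mf$. So $V\cong\gg/\mf\oplus V'$ with $V'$ orthogonal.

On the set of points of $Y^M$ with stabilizer $M$, the map $\mu$ is a submersion to $(\mf^\perp)^M$, and $N_G(M)/M$ acts freely. The stratum of $M$ thus has dimension at most
\[\dim Y^M-2\dim(\gg/\mf)^M=2\dim V'^M .\]
Assume that $\dim M>0$, and write $V'=V'^{M^0}\oplus V''$. The function $\delta_{M^0,V''}$ is the restriction of $\delta_{G,V}$, so it is positive. Hence $V''$ is non-zero and has a finite generic stabilizer. It also has a non-constant invariant, so $\dim V''>\dim M$. As $\dim V'=n-g+\dim M$, the stratum has dimension at most $2(n-g)-2$.

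The strata with $M$ finite form an open set, over which $\muz$ is smooth of dimension $2n-g$. This open set is therefore normal of dimension $2(n-g)$.

We now use a theorem of Van den Bergh (\cite{VdB91}, see \cite[Theorem~4.4.3]{SVdB17}). Suppose that $Y$ has a closed orbit with finite stabilizer. Let $\chi$ be a dominant weight such that $\chi+2\rho=\sum a_\beta\beta$ with $a_\beta\in(-1,0]$, where $\beta$ runs over the weights of $Y$. Then the corresponding module of covariants is Cohen--Macaulay over $R$.

The weights of $Y$ are symmetric, and the polytope $\sum_\beta[-1,0]\beta$ has support function $2\rho_V$. If $\chi$ is a weight of $\Lambda^j\gg$ and $\nu\neq0$, then
\[\langle\chi+2\rho,\nu\rangle\leqslant2\rho_\gg(\nu)<2\rho_V(\nu).\]
So $\chi+2\rho$ is an interior point of this polytope, and the theorem applies. The invariant part $(\Lambda^\bullet\gg\otimes\C[Y])^G$ of the Koszul complex of $\mu$ is thus a complex of length $g$ of maximal Cohen--Macaulay $R$-modules. Its homology is supported on $Y\SPR G$, which has codimension $g$. By the acyclicity lemma, it is a resolution of $\C[\muz]^G$, and this ring is Cohen--Macaulay.

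Normality now follows from Serre's criterion. Being a cone, $Y\SPR G$ is connected, hence irreducible. It contains $C\GIT G$, which has the same dimension.
\end{proof}

Until the end of Proposition~\ref{transfer}, we assume that \emph{$H=S$ is a torus and $V$ has no exceptional slice}. We put $L:=G^S$. The map $V^S\GIT L\rightarrow V\GIT G$ is finite and surjective.

Let $x\in V^S$ be semisimple, with a slice of rank at most one. Since $V^S\cap V^\circ$ is dense in $V^S$, the torus $S$ is the identity component of the stabilizer of a generic vector of $V_x^S$, and also of a generic vector of $V_x$ up to conjugacy. By \eqref{spheres}, only two cases can occur:
\begin{enumerate}[label=(\alph*)]
\item $G_x^0$ is a torus;
\item $G_x^0$ acts on $V_x=\C^3$ through $\SO_3$, and $S$ is a maximal torus of $G_x^0$.
\end{enumerate}
In both cases, $L_x^0$ is a torus.

\begin{lemma}\label{strict}
The representation $(L/S,V^S)$ satisfies the hypothesis of Proposition~\ref{positive}.
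\end{lemma}
\begin{proof}
This representation is orthogonal with finite generic stabilizer, so $\delta\geqslant0$ by Corollary~\ref{BK}. Suppose that $\delta$ vanishes at a non-zero point. Among the slices $(G',V')$ of $(L/S,V^S)$ for which this happens, choose one with $\dim G'$ minimal. Let $\tf'_\RR$ be the real span of the cocharacters of a maximal torus of $G'$. We have $V'\neq0$, because the generic stabilizer is finite.

Let $\nu\in\tf'_\RR\setminus\{0\}$ satisfy $\delta(\nu)=0$. By minimality, Lemma~\ref{minslice} and \eqref{deltaslice}, no weight of $V'$ vanishes at $\nu$. So $\rho_{V'}$ is linear near $\nu$, and $\delta$ is concave there. Since $\nu$ is a minimum, $\delta$ vanishes near $\nu$. The zero set of $\delta$ is therefore open and closed in $\tf'_\RR\setminus\{0\}$, and it meets no hyperplane defined by a weight of $V'$. This forces $G'$ to have rank one.

The group $G'$ is not a torus, as we would then have $\delta=\rho_{V'}>0$. So its Lie algebra is $\mathfrak{sl}_2$. The weights of $V'$ are non-zero and the positive ones add up to $2$, whence $V'=\C^2\oplus\C^2$.

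This slice has rank one, so it occurs at the generic points of a divisor of $V^S\GIT L$. The image of this divisor in $V\GIT G$ is a divisor. Hence it occurs at a point $x$ whose slice in $V$ has rank at most one. But $L_x^0$ is then a torus, a contradiction.
\end{proof}

Choose a cocharacter $\nu$ of $S$ such that $G^\nu=L$ and $V^\nu=V^S$. From now on, the superscripts $>0$, $<0$ refer to $\nu$, and $P$ is the parabolic subgroup with Lie algebra $\gg^{\geqslant0}$. For $x\in V^S\cap V^\circ$, the maps
\[\gg^{>0}\rightarrow V^{>0},\qquad \gg^{<0}\rightarrow V^{<0},\qquad X\mapsto X\cdot x,\]
are bijective. So these four spaces have the same dimension $d$. The determinants of the two maps are non-zero $L$-semi-invariant polynomials $J^+$ and $J^-$ on $V^S$.

\begin{lemma}\label{jacobians}
The quotient $J^-/J^+$ is a non-zero constant.
\end{lemma}
\begin{proof}
Let $f$ be an irreducible factor of $J^+J^-$. It is a semi-invariant, because $L$ is connected. Write $V^S$ as the complexification of a real representation of a maximal compact subgroup of $L$. The conjugate polynomial $\bar f$ has the opposite weight, so $f\bar f$ is invariant. Its zero set in $V^S\GIT L$ is a divisor. This divisor is the union of the images of $\{f=0\}$ and $\{\bar f=0\}$, which are exchanged by conjugation. So the image of $\{f=0\}$ is a divisor in $V^S\GIT L$, and hence in $V\GIT G$. It follows that $f$ vanishes at a semisimple point $x$ whose slice in $V$ has rank at most one.

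Let $y\in N_x^S$ be close to $0$. At $x+y$, the map $\gg^{>0}\rightarrow V^{>0}$ sends $\gg_x^{>0}$ to $N_x^{>0}$, and it induces an isomorphism on the quotients. So $J^+(x+y)$ is the product of a unit and the determinant of $\gg_x^{>0}\rightarrow N_x^{>0}$, $X\mapsto X\cdot y$. The same holds for $J^-$. In case (a), both determinants are $1$. In case (b), both are non-zero multiples of the coordinate of $y$ on the line $V_x^S$.

Since $L\cdot(x+N_x^S)$ is a neighborhood of $x$ in $V^S$, the rational function $J^-/J^+$ is a unit at $x$. So $f$ has the same multiplicity in $J^+$ and in $J^-$.
\end{proof}

\begin{proposition}\label{transfer}
Restriction induces an isomorphism $\C[C]^G\cong\C[\mu_S^{-1}(0)]^{N_G(S)}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{strict} and Proposition~\ref{positive}, $\C[\mu_S^{-1}(0)]^L=\C[C(L,V^S)]^L$. So the restriction map is well defined and injective, by Lemma~\ref{dense}. To prove surjectivity, we construct a trace for the proper map
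\[q:\widetilde Y:=G\times_PY^{\geqslant0}\longrightarrow Y,\]
which has relative dimension $d-2d=-d$.

Let $K=\Lambda^\bullet\gg\otimes\OO_Y$ be the Koszul complex of $\mu$, in degrees $\leqslant0$. Let $\mathcal U\subset\gg\otimes\OO_{\widetilde Y}$ be the subbundle associated with $\gg^{>0}$. We have $\xi(X\cdot x)=0$ for $X\in\gg^{>0}$ and $(x,\xi)\in Y^{\geqslant0}$. So the differential of $q^*K$ vanishes on $\mathcal U$, and there is a map of complexes $\det\mathcal U[d]\rightarrow q^*K$. Since $q^!K=\omega_q[-d]\otimes q^*K$, we obtain
\[\omega_q\otimes\det\mathcal U\longrightarrow q^!K .\]
The line bundle on the left is associated with the $P$-module
\[(\det\gg^{>0}\otimes\det V^{<0})\otimes(\det\gg^{>0}\otimes\det (V^{>0})^*).\]
Now $J^-$ is a section of the first factor and $1/J^+$ is a rational section of the second. By Lemma~\ref{jacobians}, their product trivializes $\omega_q\otimes\det\mathcal U$. Grothendieck duality then gives maps $Rq_*\OO_{\widetilde Y}\rightarrow K\rightarrow\OO_C$. Taking global sections, we get
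\[\tau:\C[\widetilde Y]\longrightarrow\C[C].\]

Let us compute $\tau$ over $V^\circ$. Let $\widetilde V^\circ$ be the preimage of $V^\circ$ in $G\times_PV^{\geqslant0}$. If $x\in V^{\geqslant0}\cap V^\circ$, then $x_0:=\lim_{t\to0}\nu(t)x$ lies in the closed orbit $G\cdot x$, hence in $V^S\cap V^\circ$. So $J^\pm(x_0)\neq0$. This has two consequences.
\begin{itemize}
\item The proper map $\widetilde V^\circ\rightarrow V^\circ$, whose Jacobian is $J^-$, is finite and \'etale.
\item The orbit of $x_0$ under the unipotent radical of $P$ is open and closed in $x_0+V^{>0}$, so it contains $x$.
\end{itemize}
By the second point, the fiber of $\widetilde V^\circ\rightarrow V^\circ$ over a point of $V^S\cap V^\circ$ is $N_G(S)P/P\cong N_G(S)/L$.

Over $V^\circ$, the map $q$ factors as a closed immersion $i$ into $\widetilde V^\circ\times V^*$, followed by a finite \'etale map $e$. As $\gg^{>0}\cdot x=V^{>0}$, the image of $i$ is the zero scheme of the regular section $\mu_{|\mathcal U}$ of $\mathcal U^*$. This identifies the normal bundle of $i$ with $\mathcal U^*$. The resulting trivialization of $\omega_q\otimes\det\mathcal U$ is precisely $J^-/J^+$.

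Let $K_{\mathcal U}\simeq i_*\OO$ be the Koszul complex of this section, which is a subcomplex of $e^*K$. The class constructed above comes from $i_*i^!K_{\mathcal U}=\mathcal Hom(K_{\mathcal U},K_{\mathcal U})$. There it is the identity, up to a sign depending only on $d$. So its trace under $i$ is $\pm1$. The trace for $e$ is the sum over the fibers. Hence, for $z\in C$ lying over $V^\circ$,
\[\tau(\psi)(z)=\pm\sum_{\tilde z\in q^{-1}(z)}\psi(\tilde z).\]

Finally, let $\phi\in\C[Y^S]^{N_G(S)}$, and let $\psi$ be the $G$-invariant function on $\widetilde Y$ defined by $\phi$ and the projection $Y^{\geqslant0}\rightarrow Y^S$. The formula shows that $\tau(\psi)$ is $G$-invariant, and that its restriction to $C(L,V^S)$ is $\pm|N_G(S)/L|\,\phi$.
\end{proof}

\begin{theorem}\label{main}
Let $(G,V)$ be an orthogonal representation without exceptional slices, and let $S$ be a maximal torus of $H$. Then:
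\begin{enumerate}[label=(\roman*)]
\item the inclusion $Y^S\subset Y$ induces an isomorphism $\mu_S^{-1}(0)\GIT N_G(S)\cong C\GIT G$;
\item the variety $C\GIT G$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{optimal}, there is an optimal $\lambda$ in $S$, and $\C[C]^G\cong\C[C(G^\lambda,V^\lambda)]^{G^\lambda}$. The generic stabilizer of $(G^\lambda,V^\lambda)$ has identity component $S$. This representation has no exceptional slice, by Lemma~\ref{inherit}. So Proposition~\ref{transfer} shows that restriction is an isomorphism
\[\C[C]^G\cong\C[\mu_S^{-1}(0)]^{N_{G^\lambda}(S)}.\]
Its image consists of $N_G(S)$-invariant functions, whence (i).

By Lemma~\ref{strict} and Proposition~\ref{positive}, the ring $\C[\mu_S^{-1}(0)]^{G^S}$ is normal and Cohen--Macaulay. These properties pass to the invariants of the finite group $N_G(S)/G^S$.
\end{proof}

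\begin{corollary}\label{irred}
If $V$ is orthogonal and $\muz$ is irreducible, then $(Y\SPR G)_{\rm red}$ is normal and Cohen--Macaulay.
\end{corollary}
\begin{proof}
It suffices to show that there is no exceptional slice. Suppose that $V_x=E\oplus E^*$ is one, and identify $V_x^*$ with $V_x$. The principal component of this slice consists of linearly dependent pairs of vectors. Its null-fiber contains $E\times E$, because $E$ is an isotropic submodule. As $\dim E\geqslant2$, this null-fiber is larger than its principal component.

The map $G\times_{G_x}N_x\rightarrow V$ is equivariant and \'etale near $x$. It therefore matches null-fibers and principal components. So $C$ is a proper subset of $\muz$, a contradiction.
\end{proof}

\begin{remark}
For the adjoint representation, all slices of rank one are of type $\SO_3$, and $S=T$. Theorem~\ref{main} then gives $C\GIT G\cong(\tf\oplus\tf^*)/W$. On the other hand, the symplectic reduction of the exceptional representation $(\SL_2,\C^2\oplus\C^2)$ has two irreducible components, given by the two families of isotropic planes in $\C^4$. So the irreducibility assumption cannot be removed from Corollary~\ref{irred}.
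\end{remark}

\end{document}
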